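\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\bDel}{\bm{\Delta}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\Hbar}{\overline{\mathbf{H}}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Secrecy Capacity Region of\\
Degraded Compound Multi-receiver Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

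\begin{abstract}
Ekrem and Ulukus determined the secrecy capacity region of the
degraded compound multi-receiver wiretap channel. They treated two
secrecy scenarios, each for discrete memoryless, parallel, Gaussian
parallel and Gaussian multiple-input multiple-output (MIMO) channels.
In this paper, we give one short proof of all of these results. We
write every converse bound in terms of differences of two mutual
informations, and control these differences by two lemmas of the same
form. The first lemma replaces a message by a single-letter auxiliary
random variable, and follows from the chain rule. The second replaces
that variable by a covariance matrix, and follows from the I-MMSE
relation, one suboptimal estimator and Brouwer's fixed point theorem.
No entropy power inequality, channel enhancement or KKT analysis is
needed. The proof also removes two restrictions of the original work:
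the MIMO channel may have any number of users in the second group,
and the first scenario may have any number of eavesdroppers.
\end{abstract}

\section{Introduction}

The wiretap channel of Wyner~\cite{Wyner} and of Csisz\'ar and
K\"orner~\cite{CK} has two multi-user extensions that concern us
here. In {\it secure broadcasting}, different users receive different
confidential messages; the degraded case is solved
in~\cite{BMK,EU_degraded}, and the Gaussian MIMO case
in~\cite{EU_MIMO}. In the {\it compound wiretap channel}, one message
must reach every member of a set of users and be hidden from every
member of a set of eavesdroppers~\cite{LKPS}.

Ekrem and Ulukus~\cite{EU} combined the two extensions by adding
eavesdroppers to the degraded compound broadcast channel of
Weingarten {\it et al.}~\cite{WLSSV}. A stronger and a weaker group
of users each receive one message. In their first scenario, both
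messages are hidden from a single eavesdropper. In their second
scenario, which is a compound version of the model of~\cite{LLPS},
there are several eavesdroppers, and the message of the stronger
group is hidden from the weaker group as well. The main result
of~\cite{EU} is the secrecy capacity region in these two scenarios
(Theorems~1 and~8 there), with its forms for parallel channels
(Theorems~2 and~9), Gaussian parallel channels (Theorems~4 and~11),
and Gaussian MIMO channels (Theorems~6, 7 and~13). For MIMO channels,
the whole region is found only when the weaker group has one user.

The proof in~\cite{EU} consists of four single-letterization
arguments, four extremal entropy theorems, and a separate argument
for part of the MIMO boundary. It draws on Costa's entropy power
inequality~\cite{Costa}, the worst additive noise lemma, the Fisher
information analysis of~\cite{EU_MIMO}, KKT conditions, and an
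inequality of~\cite{WLSSV} strengthened by channel enhancement.

Later work offers other routes to related Gaussian converses. The
single-crossing property of the minimum mean square error (MMSE)
handles scalar channels~\cite{GWSV} and compound parallel broadcast
channels without secrecy~\cite{BPPS}. Chong and Liang~\cite{CL}
extend~\cite{WLSSV} to more groups, also without secrecy. The vector
entropy power inequality of~\cite{LLPS} holds in the case needed
there, but not in general~\cite{CHW}. The work closest to ours is
that of Xu and Chen~\cite{XC}. They reprove the extremal inequality
of~\cite{LLPS}, in which the noise covariances form a chain, by
starting from a KKT point and differentiating along a continuous
version of the doubling argument of Geng and Nair~\cite{GN}.

In this work, we prove all the capacity theorems of~\cite{EU} from
two lemmas. The idea is to compare {\it pairs} of receivers with the
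pair of fictitious users that defines the degradedness. Every pair
that needs an upper bound is componentwise stronger than the
fictitious pair, and every pair that needs a lower bound is
componentwise weaker. Lemma~\ref{lem:letter} gives one auxiliary
random variable that serves all these pairs, and
Lemma~\ref{lem:gauss} gives one covariance matrix that does the same.
Neither lemma depends on the scenario or on the number of users. This
is why the proof is short, and why it also covers MIMO channels with
an arbitrary weaker group and the first scenario with several
eavesdroppers. Both cases were left open in~\cite{EU} and, to our
knowledge, have not been settled since.

Several ingredients are borrowed. The auxiliary random variable and
the superposition scheme are those of~\cite{EU}. The identity behind
Lemma~\ref{lem:letter} is the sum identity of~\cite{CK} in its
telescoping form~\cite{Kramer}. We bound the leakage by the Jensen
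argument of~\cite{Hayashi,HK}. The monotone matrix and the
interpolation path in the proof of Lemma~\ref{lem:gauss} both appear
in~\cite{XC}, in terms of Fisher information, and our proof of the
monotonicity is in the spirit of~\cite{VG}. What we add is the
comparison of pairs, and a fixed point choice of the covariance that
makes the average of this matrix along the path vanish. We use
without proof only the I-MMSE relation (stated in
Appendix~\ref{app:gauss}), Brouwer's theorem, and textbook facts
from~\cite{EGK}: Fano's inequality, the support lemma, and the
decoding of superposition codes.

\section{System Model}

The channel is memoryless with input $X$. Its outputs are $Y_j^1$,
$j=1,\ldots,K_1$, for the first group of users, $Y_k^2$,
$k=1,\ldots,K_2$, for the second group, and $Z_t$, $t=1,\ldots,K_Z$,
for the eavesdroppers. As in~\cite{EU}, degradedness means that there
are fictitious outputs $Y^*$ and $Z^*$ for which
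\begin{align}
X\rightarrow Y_j^1\rightarrow Y^*\rightarrow Y_k^2\rightarrow
Z^*\rightarrow Z_t,\qquad\forall (j,k,t) \label{chain}
\end{align}
is a Markov chain. For two outputs, we write $A\rightarrow B$ if the
channel to $B$ is the channel to $A$ followed by some other channel.
Logarithms are natural.

\subsection{Parallel Channels}

A parallel channel is a product of $L$ independent sub-channels with
inputs $X_\ell$, each of which satisfies (\ref{chain}) with its own
$Y^*_\ell$ and $Z^*_\ell$. The general channel is the case $L=1$, so
we treat the two models together.

\subsection{Gaussian MIMO and Gaussian Parallel Channels}

In the Gaussian MIMO channel, each output $A$ is $\bX+\bN_A$, where
$\bN_A$ is a zero-mean Gaussian vector with covariance
$\bSig_A\succ\bO$. For such outputs, $A\rightarrow B$ stands for
$\bSig_A\preceq\bSig_B$, and (\ref{chain}) reads
\begin{align}
\bSig_j^1\preceq\bSig_Y^*\preceq\bSig_k^2\preceq\bSig_Z^*\preceq
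\bSig_t^Z,\qquad\forall(j,k,t)
\end{align}
A code must satisfy
$\frac1n\sum_{i=1}^nE[\bX_i\bX_i^\top]\preceq\bS$ for a given
$\bS\succ\bO$. In the Gaussian parallel channel, all the noise
covariances are diagonal, and the constraint is instead
$\frac1n\sum_{i=1}^nE\|\bX_i\|^2\leq P$. Under either constraint, all
mutual informations below are finite.

\subsection{Pairs of Receivers}

A {\it pair} $(A,B)$ consists of two outputs with $A\rightarrow B$.
We say that it is
\begin{align*}
\text{{\it strong} if }A\rightarrow Y^*\text{ and }B\rightarrow Z^*,
\qquad
\text{{\it weak} if }Y^*\rightarrow A\text{ and }Z^*\rightarrow B.
\end{align*}
By (\ref{chain}), every pair $(Y_j^1,Y_k^2)$ is strong and every pair
$(Y_k^2,Z_t)$ is weak. When there is a single eavesdropper $Z$, we
take $Z^*=Z$, and then $(Y_j^1,Z)$ is strong too.

Conditioning variables such as $U$ and $V$ always depend on the
outputs under consideration only through the input. For a pair
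$(A,B)$, define
\begin{align}
D(A,B|V)=I(X;A|V)-I(X;B|V)\geq0
\end{align}
and write $D(A,B)$ when $V$ is constant. The chain rule and data
processing give
\begin{align}
D(A,B|V)-D(A,B|V,V')=I(V';A|V)-I(V';B|V)\geq0 \label{basic}
\end{align}
Thus, conditioning reduces $D$. On the Markov chain
$U\rightarrow X\rightarrow A\rightarrow B$, we have
\begin{align}
I(X;A|U,B)=D(A,B|U),\qquad I(U;A|B)=D(A,B)-D(A,B|U) \label{dict}
\end{align}
For Gaussian outputs and a Gaussian input with covariance $\bK$, the
value of $D(A,B)$ is
\begin{align}
G_{\bK}(A,B)=\frac12\log\frac{|\bK+\bSig_A|}{|\bSig_A|}
-\frac12\log\frac{|\bK+\bSig_B|}{|\bSig_B|}
\end{align}

\section{Problem Statement and Main Results}

A code of length $n$ maps independent uniform messages $W_1,W_2$ of
rates $R_1,R_2$ to $X^n$, possibly at random. Every user in the first
group must decode $W_1$, and every user in the second group must
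decode $W_2$, with error probability tending to zero. The secrecy
capacity region is the closure of the set of rate pairs for which
this can be done under the secrecy condition of the scenario.

\subsection{The First Scenario: External Eavesdroppers}

Here the secrecy condition is
\begin{align}
I(W_1,W_2;Z_t^n)=o(n),\qquad\forall t \label{sec1}
\end{align}
Until Section~\ref{sec:many}, this scenario has a single eavesdropper
$Z$, as in~\cite{EU}.

\begin{Theo}\label{thm:first}
For finite alphabets, $L\geq1$ and $K_Z=1$, the secrecy capacity
region in the first scenario is the union, over all
$\prod_{\ell=1}^Lp(u_\ell,x_\ell)$, of the rate pairs with
\begin{align}
R_1&\leq\min_j\sum_{\ell=1}^LI(X_\ell;Y^1_{j\ell}|U_\ell,Z_\ell)\\
R_2&\leq\min_k\sum_{\ell=1}^LI(U_\ell;Y^2_{k\ell}|Z_\ell)
\end{align}
\end{Theo}
This is Theorem~1 of~\cite{EU} when $L=1$, and Theorem~2 of~\cite{EU}
in general. We prove it in Appendix~\ref{app:discrete}. The converse
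rests on the following lemma, in which a ``letter'' will be one use
of one sub-channel.

\begin{Lem}\label{lem:letter}
Let $X_1,\ldots,X_N$ be the inputs of $N$ independent channels, each
with its own pairs $(Y_i^*,Z_i^*)$ and $(A_i,B_i)$. Let $(V,X^N)$ be
arbitrarily distributed, and set $U_i=(V,Y^{*,i-1},Z^{*,N}_{i+1})$.
Then
\begin{align}
D(A^N,B^N|V)&\leq\sum_{i=1}^ND(A_i,B_i|U_i)
&&\text{if all $(A_i,B_i)$ are strong}\label{l1a}\\
D(A^N,B^N|V)&\geq\sum_{i=1}^ND(A_i,B_i|U_i)
&&\text{if all $(A_i,B_i)$ are weak}\label{l1b}\\
D(A^N,B^N)&\leq\sum_{i=1}^ND(A_i,B_i)
&&\text{in all cases}\label{l1c}
\end{align}
\end{Lem}
Its proof is in Appendix~\ref{app:letter}.

\subsubsection{Gaussian MIMO and Gaussian Parallel Channels}

To evaluate the region for Gaussian channels, we use a second lemma
of the same form.

\begin{Lem}\label{lem:gauss}
Let $\bO\prec\bSig_Y^*\preceq\bSig_Z^*$, and let $(U,\bX)$ be
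arbitrarily distributed with $E[\bX\bX^\top]\preceq\bS$. There is a
matrix $\bK$ with $\bO\preceq\bK\preceq\bS$ such that, for Gaussian
outputs,
\begin{align}
D(A,B|U)&\leq G_{\bK}(A,B)&&\text{for every strong pair}\label{l2a}\\
D(A,B|U)&\geq G_{\bK}(A,B)&&\text{for every weak pair}\label{l2b}\\
D(A,B)&\leq G_{\bS}(A,B)&&\text{for every pair}\label{l2c}
\end{align}
\end{Lem}
Its proof is in Appendix~\ref{app:gauss}. The fictitious pair is both
strong and weak, so it gives equality in (\ref{l2a}) and (\ref{l2b}).
The four extremal theorems of~\cite{EU} (Theorems~3, 5, 10 and~12
there) are special cases of this lemma.

\begin{Theo}\label{thm:firstG}
For $K_Z=1$ and any $K_1,K_2$, the secrecy capacity region of the
Gaussian MIMO channel in the first scenario is the union, over all
$\bO\preceq\bK\preceq\bS$, of the rate pairs with
\begin{align}
R_1&\leq\min_jG_{\bK}(Y_j^1,Z)\\
R_2&\leq\min_k\left[G_{\bS}(Y_k^2,Z)-G_{\bK}(Y_k^2,Z)\right]
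\end{align}
For the Gaussian parallel channel, the union is over all diagonal
$\bK$ and $\bS$ with $\bO\preceq\bK\preceq\bS$ and $\tr\bS=P$.
\end{Theo}
We prove this in Appendix~\ref{app:eval}. The parallel case is
Theorem~4 of~\cite{EU}, where the diagonal entries of $\bS$ and $\bK$
are written $P_\ell$ and $\beta_\ell P_\ell$. The MIMO case contains
Theorem~6 of~\cite{EU}, which assumes $K_2=1$, and Theorem~7
of~\cite{EU}, which gives the maximum of $R_1+\mu R_2$ for
$\mu\leq1$.

\subsection{The Second Scenario: Layered Confidential Messages}

Now $K_Z$ is arbitrary, and the secrecy conditions are
\begin{align}
I(W_2;Z_t^n)=o(n),\qquad I(W_1;Y_k^{2,n}|W_2)=o(n),\qquad
\forall(k,t) \label{sec2}
\end{align}

\begin{Theo}\label{thm:second}
For finite alphabets and $L\geq1$, the secrecy capacity region in the
second scenario is the union, over all
$\prod_{\ell=1}^Lp(u_\ell,x_\ell)$, of the rate pairs with
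\begin{align}
R_1&\leq\min_{j,k}\sum_{\ell=1}^L
I(X_\ell;Y^1_{j\ell}|U_\ell,Y^2_{k\ell})\\
R_2&\leq\min_{k,t}\sum_{\ell=1}^LI(U_\ell;Y^2_{k\ell}|Z_{t\ell})
\end{align}
\end{Theo}
This comprises Theorems~8 and~9 of~\cite{EU}. It is proved together
with Theorem~\ref{thm:first} in Appendix~\ref{app:discrete}.

\subsubsection{Gaussian MIMO and Gaussian Parallel Channels with
Layered Messages}

\begin{Theo}\label{thm:secondG}
For any $K_1,K_2,K_Z$, the secrecy capacity regions of the Gaussian
MIMO and Gaussian parallel channels in the second scenario are the
unions, over the same matrices as in Theorem~\ref{thm:firstG}, of the
rate pairs with
\begin{align}
R_1&\leq\min_{j,k}G_{\bK}(Y_j^1,Y_k^2)\\
R_2&\leq\min_{k,t}\left[G_{\bS}(Y_k^2,Z_t)-G_{\bK}(Y_k^2,Z_t)\right]
\end{align}
\end{Theo}
The parallel case is Theorem~11 of~\cite{EU}, and the MIMO case with
$K_2=1$ is Theorem~13 of~\cite{EU}. The proof is in
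Appendix~\ref{app:eval}.

\subsection{The First Scenario with Several Eavesdroppers}
\label{sec:many}

If $K_Z>1$, the pair $(Y_j^1,Z_t)$ need not be strong. However, it
cancels when the bounds on $R_1$ and $R_2$ are added. This gives the
following by-product, which is not needed for the theorems above.

\begin{Theo}\label{thm:many}
For finite alphabets and any $K_Z$, the secrecy capacity region in
the first scenario is the union, over all $p(u,x)$, of the rate pairs
with
\begin{align}
R_2&\leq\min_{k,t}\left[D(Y_k^2,Z_t)-D(Y_k^2,Z_t|U)\right]
\label{many2}\\
R_1+R_2&\leq\min_{j,k,t}\left[D(Y_j^1,Y_k^2|U)+D(Y_k^2,Z_t)\right]
\label{many12}
\end{align}
For the Gaussian channels, $D(\cdot,\cdot|U)$ is replaced by
$G_{\bK}$ and $D(\cdot,\cdot)$ by $G_{\bS}$, and the union is as in
Theorem~\ref{thm:firstG}.
\end{Theo}
The proof is in Appendix~\ref{app:many}.

\section{Conclusions}

We derived the secrecy capacity region of the degraded compound
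multi-receiver wiretap channel, for both scenarios and all four
channel models, from two comparison lemmas for pairs of receivers.
The argument places no limit on the number of users or eavesdroppers.
It does use the fictitious users in (\ref{chain}), and it does not
address channels that satisfy only
$X\rightarrow Y_j^1\rightarrow Y_k^2\rightarrow Z_t$.

\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:letter}}\label{app:letter}

Let $V_i=(V,A^{i-1},B_{i+1}^N)$. Changing the outputs from $B$ to $A$
one letter at a time, we get
\begin{align}
D(A^N,B^N|V)
&=\sum_{i=1}^N\left[I(X^N;A^i,B_{i+1}^N|V)
-I(X^N;A^{i-1},B_i^N|V)\right]\nonumber\\
&=\sum_{i=1}^N\left[I(X^N;A_i|V_i)-I(X^N;B_i|V_i)\right]
=\sum_{i=1}^ND(A_i,B_i|V_i) \label{tele}
\end{align}
where the last step holds because the channels are independent. If
all pairs are strong, we can generate $U_i$ from $V_i$ by degrading
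each output in $V_i$ separately. Then $U_i\rightarrow V_i\rightarrow
X_i$, so (\ref{basic}) gives $D(A_i,B_i|V_i)\leq D(A_i,B_i|U_i)$. If
all pairs are weak, we can generate $V_i$ from $U_i$, and the
inequality is reversed. This proves (\ref{l1a}) and (\ref{l1b}). For
(\ref{l1c}), take $V$ constant in (\ref{tele}) and drop $V_i$ by
(\ref{basic}).

\section{Proof of Theorems~\ref{thm:first} and~\ref{thm:second}}
\label{app:discrete}

Let $B$ be a receiver from which $W_1$ must be hidden: $B=Z$ in the
first scenario, and $B$ is any $Y_k^2$ in the second. In both cases,
$(Y_j^1,B)$ is strong and $(Y_k^2,Z_t)$ is weak.

\subsection{Converse}

By Fano's inequality, the secrecy conditions and (\ref{basic}), we
have, up to $o(n)$ terms,
\begin{align}
nR_1&\leq I(W_1;Y_j^{1,n}|W_2)-I(W_1;B^n|W_2)
\leq D(Y_j^{1,n},B^n|W_2) \label{n1}\\
nR_2&\leq I(W_2;Y_k^{2,n})-I(W_2;Z_t^n)
=D(Y_k^{2,n},Z_t^n)-D(Y_k^{2,n},Z_t^n|W_2) \label{n2}
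\end{align}
Apply Lemma~\ref{lem:letter} with $V=W_2$ to the $nL$ letters
$(i,\ell)$, taken in any fixed order. Let $Q$ be uniform on
$\{1,\ldots,n\}$ and independent of everything else, and put
$U_\ell=(Q,U_{Q\ell})$ and $X_\ell=X_{Q\ell}$. Since dropping $Q$
from the conditioning can only increase $D$, we obtain, up to $o(1)$
terms and for all $j,k,t$ and $B$,
\begin{align}
R_1&\leq\sum_{\ell=1}^LD(Y^1_{j\ell},B_\ell|U_\ell) \label{s1}\\
R_2&\leq\sum_{\ell=1}^L\left[D(Y^2_{k\ell},Z_{t\ell})
-D(Y^2_{k\ell},Z_{t\ell}|U_\ell)\right] \label{s2}
\end{align}
By (\ref{dict}), these are the claimed bounds. They depend only on
the marginals $p(u_\ell,x_\ell)$, so we may take the product
distribution. Finally, by the support lemma, a $U_\ell$ with at most
$|\mathcal{X}_\ell|+K_1+K_2+K_Z$ values preserves $p(x_\ell)$ and
$I(X_\ell;A_\ell|U_\ell)$ for every receiver $A$. The claimed regions
are therefore compact, and we can let $n\rightarrow\infty$.

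\subsection{Achievability}

Mutual informations add over the sub-channels under a product
distribution, so it suffices to consider $L=1$. Fix $p(u,x)$, and set
\begin{align}
\tilde R_2=\max_tI(U;Z_t),\qquad
\tilde R_1=\begin{cases}
\max_tI(X;Z_t)-\tilde R_2&\text{in the first scenario}\\
\max_kI(X;Y_k^2|U)&\text{in the second scenario}
\end{cases}
\end{align}
In both cases, $\tilde R_1+\tilde R_2\geq I(X;Z_t)$ for all $t$, and
the bounds to be achieved are
\begin{align}
R_1\leq\min_jI(X;Y_j^1|U)-\tilde R_1,\qquad
R_2\leq\min_kI(U;Y_k^2)-\tilde R_2 \label{ach}
\end{align}
We may assume that each $R_i$ is zero or strictly below its bound.

Fix $0<\delta<1$, and let
$M_i=\lceil e^{n(1-\delta)\tilde R_i}\rceil$. Draw independent cloud
centers $U^n(w_2,a)$, $a=1,\ldots,M_2$, from $\prod_ip(u_i)$. For
each of them, draw independent codewords $X^n(w_2,a,w_1,b)$,
$b=1,\ldots,M_1$, from $\prod_ip(x_i|u_i)$. Call this codebook $\cC$.
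The encoder picks $a$ and $b$ uniformly at random. Each layer either
has a single index or has rate strictly below the corresponding
mutual information in (\ref{ach}), and
$I(U;Y_j^1)\geq I(U;Y_k^2)$. Hence, with vanishing average error
probability, all users decode the cloud center, and the first group
then decodes the codeword~\cite[Ch.~5]{EGK}.

We next bound the leakage to an eavesdropper $Z$. Let $p$ denote the
i.i.d.\ distributions induced by $p(u,x)$, and let $\imath$ denote
their information densities, e.g.,
$\imath(u^n;z^n)=\log\frac{p(z^n|u^n)}{p(z^n)}$. Since relative
entropy is non-negative,
\begin{align}
I(W_1,W_2;Z^n|\cC)
&\leq E\log\left(\frac1{M_1M_2}\sum_{a,b}
\frac{p(Z^n|X^n(W_2,a,W_1,b))}{p(Z^n)}\right)\nonumber\\
&\leq E\log\left(1+\frac{e^{\imath(U^n;Z^n)}}{M_2}
+\frac{e^{\imath(X^n;Z^n)}}{M_1M_2}\right) \label{leak}
\end{align}
The second step is Jensen's inequality, given the transmitted
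indices, the transmitted $(U^n,X^n)$, and $Z^n$. Indeed, a term from
another cloud then has mean $1$, another term from the same cloud has
mean $e^{\imath(U^n;Z^n)}$, and the transmitted term equals
$e^{\imath(X^n;Z^n)}$. Since
$\log(1+e^x+e^y)\leq\log3+x^++y^+$, the $L^1$ law of large numbers
bounds (\ref{leak}) by $2n\delta(\tilde R_1+\tilde R_2)+o(n)$.

In the second scenario, we also need the leakage to $Y_k^2$. The
index $a$ is independent of $W_1$, so revealing it can only increase
this leakage. The same two steps within one cloud, with reference
distribution $p(y^n|u^n)$, give
\begin{align}
I(W_1;Y_k^{2,n}|W_2,\cC)\leq
E\log\left(1+\frac{e^{\imath(X^n;Y_k^{2,n}|U^n)}}{M_1}\right)
\leq n\delta\tilde R_1+o(n)
\end{align}
By Markov's inequality, with probability at least $1/2$ over $\cC$,
all of the finitely many error probabilities and leakages are at most
a fixed multiple of their means. We pick such a codebook and let
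$\delta\rightarrow0$ slowly with $n$. This gives (\ref{sec1}) or
(\ref{sec2}), as required.

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

For $\bGam\succeq\bO$, let $\bY_{\bGam}=\bGam\bX+\bN_{\bGam}$, where
$\bN_{\bGam}\sim\mathcal N(\bO,\bGam)$ is independent of $(U,\bX)$.
When $\bGam=\bSig^{-1}$, this is equivalent to the output with noise
covariance $\bSig$. Let $\bE(\bGam)$ be the covariance matrix of the
error $\bX-E[\bX|U,\bY_{\bGam}]$. The I-MMSE relation states that, on
$\bGam\succ\bO$, the matrix $\bE(\bGam)$ is continuous and
\begin{align}
dI(\bX;\bY_{\bGam}|U)=\tfrac12\tr\left(\bE(\bGam)\,d\bGam\right)
\label{immse}
\end{align}
For constant $U$, the formula is from~\cite{PV}, and $\bE$ is even
differentiable~\cite{PP}. The conditional form follows by averaging
over $U=u$ with dominated convergence, since each conditional error
covariance is at most $\bGam^{-1}$.

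\subsection{A Monotone Matrix}

For $\bK\succeq\bO$, define
\begin{align}
\bH_{\bK}(\bGam)=(\bI+\bK\bGam)\,\bE(\bGam)\,(\bI+\bGam\bK)
-\bK-\bK\bGam\bK \label{defH}
\end{align}
We claim that, for all $\bGam,\bDel\succeq\bO$,
\begin{align}
\bH_{\bK}(\bGam+\bDel)\preceq\bH_{\bK}(\bGam)\preceq\bS-\bK
\label{mono}
\end{align}
Observe $\bY_{\bGam}$ and $\bY_{\bDel}$ with independent noises.
Their sum is a version of $\bY_{\bGam+\bDel}$, and it is a sufficient
statistic, because the likelihood of $\mathbf x$ is proportional to
$\exp\{\mathbf x^\top(\bY_{\bGam}+\bY_{\bDel})
-\frac12\mathbf x^\top(\bGam+\bDel)\mathbf x\}$. Thus,
$\bE(\bGam+\bDel)$ is the least error covariance for estimating $\bX$
from $(U,\bY_{\bGam},\bY_{\bDel})$. Now let
$\hat\bX=E[\bX|U,\bY_{\bGam}]$, and estimate
$(\bI+\bK\bGam+\bK\bDel)\bX$ by
$(\bI+\bK\bGam)\hat\bX+\bK\bY_{\bDel}$. The error is
\begin{align}
(\bI+\bK\bGam)(\bX-\hat\bX)-\bK\bN_{\bDel}
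\end{align}
and its two terms are independent. The optimal estimator does at
least as well, so
\begin{align*}
\big(\bI+\bK(\bGam+\bDel)\big)\bE(\bGam+\bDel)
\big(\bI+(\bGam+\bDel)\bK\big)
\preceq(\bI+\bK\bGam)\bE(\bGam)(\bI+\bGam\bK)+\bK\bDel\bK
\end{align*}
This is the first inequality in (\ref{mono}). The second follows from
the first, since $\bH_{\bK}(\bO)=\bE(\bO)-\bK\preceq\bS-\bK$.

\subsection{Comparison of Pairs}

The matrix $\bH_{\bK}$ is a gradient in the coordinate
$\bT=(\bK+\bSig)^{-1}$, where $\bSig=\bGam^{-1}$. Indeed,
$d\bT=\bT\bSig\,d\bGam\,\bSig\bT$, that is,
$d\bGam=(\bI+\bGam\bK)\,d\bT\,(\bI+\bK\bGam)$. So (\ref{immse}) gives
\begin{align}
d\left[I(\bX;\bY_{\bGam}|U)-\tfrac12\log|\bI+\bK\bGam|\right]
&=\tfrac12\tr\left(\left[\bE(\bGam)-(\bI+\bK\bGam)^{-1}\bK\right]
d\bGam\right)\nonumber\\
&=\tfrac12\tr\left(\bH_{\bK}(\bGam)\,d\bT\right) \label{grad}
\end{align}
A pair $(A,B)$ has $\bT_A\succeq\bT_B$. Along the segment between
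these two matrices, put
\begin{align}
\bSig(s)=\big(s\bT_A+(1-s)\bT_B\big)^{-1}-\bK,\qquad
\Hbar_{\bK}(A,B)=\int_0^1\bH_{\bK}\big(\bSig(s)^{-1}\big)\,ds
\end{align}
Here $\bSig_A\preceq\bSig(s)\preceq\bSig_B$, so $\bSig(s)\succ\bO$.
Integrating (\ref{grad}) along the segment yields
\begin{align}
D(A,B|U)-G_{\bK}(A,B)
=\tfrac12\tr\left(\Hbar_{\bK}(A,B)\,(\bT_A-\bT_B)\right) \label{key}
\end{align}
With $U$ constant and $\bK=\bS$, we have $\Hbar_{\bK}\preceq\bO$ by
(\ref{mono}), and (\ref{key}) proves (\ref{l2c}).

Since inversion reverses the matrix order, $\bSig(s)$ is increasing
in both $\bSig_A$ and $\bSig_B$, for each $s$. By (\ref{mono}), so is
$\Hbar_{\bK}(A,B)$. Hence,
$\Hbar_{\bK}(A,B)\preceq\Hbar_{\bK}(Y^*,Z^*)$ for every strong pair,
and the reverse holds for every weak pair. In view of (\ref{key}),
both (\ref{l2a}) and (\ref{l2b}) follow once we find
$\bO\preceq\bK\preceq\bS$ with
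\begin{align}
\Hbar_{\bK}(Y^*,Z^*)=\bO \label{zero}
\end{align}

\subsection{Choice of the Covariance}

Let $\bPhi(\bK)=\bK+\Hbar_{\bK}(Y^*,Z^*)$. This symmetric matrix is
continuous in $\bK$, and $\bPhi(\bK)\preceq\bS$ by (\ref{mono}).
Split it into its positive and negative parts,
$\bPhi=\bPhi_+-\bPhi_-$, where $\bPhi_\pm\succeq\bO$ and
$\bPhi_+\bPhi_-=\bO$. Then $\bPhi_+$ maps the compact convex set
$\{\bK:\bO\preceq\bK\preceq\lambda_{\max}(\bS)\bI\}$ continuously
into itself. By Brouwer's theorem, $\bK=\bPhi_+(\bK)$ for some $\bK$.

For this $\bK$, the matrix $\bM=\bPhi_-(\bK)$ satisfies
$\Hbar_{\bK}(Y^*,Z^*)=-\bM$ and $\bK\bM=\bM\bK=\bO$. By (\ref{defH}),
$\bM\bH_{\bK}(\bGam)\bM=\bM\bE(\bGam)\bM\succeq\bO$ for every
$\bGam$. Averaging along the segment gives $-\bM^3\succeq\bO$, so
$\bM=\bO$. Thus, (\ref{zero}) holds and $\bK=\bPhi(\bK)\preceq\bS$,
which completes the proof.

\section{Proof of Theorems~\ref{thm:firstG} and~\ref{thm:secondG}}
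\label{app:eval}

The derivation of (\ref{s1}) and (\ref{s2}) did not use finite
alphabets, and the inputs $X_\ell$ defined there inherit the input
constraint of the code. For the MIMO channel, take $L=1$ and apply
(\ref{l2a}) to (\ref{s1}), and (\ref{l2b}) and (\ref{l2c}) to
(\ref{s2}). This gives the claimed bounds, with one $\bK$ for all
$(j,k,t)$. For the parallel channel, choose
$P_\ell\geq E[X_\ell^2]$ with $\sum_\ell P_\ell=P$, and apply
Lemma~\ref{lem:gauss} to each scalar sub-channel with the constraint
$P_\ell$. The numbers $P_\ell$ form the diagonal of $\bS$, and the
variances given by the lemma form the diagonal of $\bK$. The claimed
regions are compact, so we can let $n\rightarrow\infty$.

For achievability, use the scheme of Appendix~\ref{app:discrete} with
$\bX=U+\bX'$, where $U$ and $\bX'$ are independent zero-mean Gaussian
vectors with covariances $(1-\eta)(\bS-\bK)$ and $(1-\eta)\bK$. Then
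$D(A,B|U)=G_{(1-\eta)\bK}(A,B)$ and $D(A,B)=G_{(1-\eta)\bS}(A,B)$. By
the law of large numbers,
$\frac1n\sum_iE[\bX_i\bX_i^\top|\cC]\rightarrow(1-\eta)\bS$ in
probability, so the codebook can be chosen to meet the input
constraint as well. Letting $\eta\rightarrow0$ completes the proof.

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

Under (\ref{sec1}), the bounds (\ref{n1}) with $B=Z_t$ and (\ref{n2})
hold for every $t$. Their sum is
\begin{align}
n(R_1+R_2)\leq D(Y_j^{1,n},Y_k^{2,n}|W_2)+D(Y_k^{2,n},Z_t^n)+o(n)
\end{align}
The pair $(Y_j^1,Y_k^2)$ is strong. So this bound and (\ref{n2}) give
the converse by Lemmas~\ref{lem:letter} and~\ref{lem:gauss}, exactly
as in Appendices~\ref{app:discrete} and~\ref{app:eval}.

The scheme of Appendix~\ref{app:discrete} was analyzed for any $K_Z$,
and both bounds in (\ref{ach}) are non-negative by degradedness. The
second is the right-hand side of (\ref{many2}). Their sum is
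\begin{align}
\min_jI(X;Y_j^1|U)+\min_kI(U;Y_k^2)-\max_tI(X;Z_t)
\end{align}
which is the right-hand side of (\ref{many12}). Thus, the corner
point of the region is achievable. The first group also decodes
$W_2$, and (\ref{sec1}) protects the two messages jointly. Therefore,
any part of $R_2$ can be reassigned to $R_1$, which gives the rest of
the region.

\end{document}
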